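\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\backslash}
\newcommand{\NP}{\textup{NP}}
\newcommand{\EXPTIME}{\textup{EXPTIME}}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\Slots}{\mathcal{Y}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\putq}{\mathsf{put}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tl}{\mathsf{l}}
\newcommand{\tr}{\mathsf{r}}
\newcommand{\tb}{\mathsf{t}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}

\title[Complexity of CCG Parsing without Rule Restrictions]{Complexity of Parsing for Combinatory Categorial Grammars without Rule Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

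\begin{document}

\begin{abstract}
We determine the complexity of universal recognition for combinatory categorial grammars that place no restrictions on their rules. The known lower bounds, due to Kuhlmann, Satta and Jonsson, depend on such restrictions. Without lexical entries for the empty word, we show that the problem remains NP-complete. With such entries, the answer depends on how the rules are specified. The problem is EXPTIME-complete if a grammar may choose any finite list of unrestricted rules, and NP-complete if it contains all rules up to a given degree.

We also show that NP-hardness needs neither lexical ambiguity nor a growing lexicon. We give a lexicon of thirteen words, each with a single first-order category, that generates an NP-complete language under composition of unbounded degree. If the degree is bounded by $d$, this lexicon cannot be parsed in time $2^{o(d)}n^{O(1)}$ unless the exponential time hypothesis fails.
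\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{combinatory categorial grammar} (CCG) consists of
\begin{itemize}
\item a lexicon, which assigns categories such as $(S\bs \mathit{NP})/\mathit{NP}$ to words;
\item composition rules, which fill an argument of one category with another category and pass the unfilled arguments of the latter to the result.
\end{itemize}
The number of arguments that a rule passes is its \emph{degree}. In the formalism of Vijay-Shanker and Weir \cite{VW94}, a grammar may also \emph{restrict} a rule, by prescribing some of the arguments involved or the target of the result. These grammars generate the same languages as tree-adjoining grammars (TAGs), and each of them can be parsed in polynomial time \cite{VW93}. Contemporary CCG, in contrast, postulates a universal set of rules and keeps all language-specific information in the lexicon (see the discussion in \cite[Section 1]{KSJ18}).

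The cost of parsing as a function of both the grammar and the sentence is measured by the \emph{universal recognition problem}:
\begin{quote}
\textsc{Instance.} A CCG $G$ and a string $w$.\\
\textsc{Question.} Does $w$ belong to $L(G)$?
\end{quote}
For TAGs the analogous problem is in P. Kuhlmann, Satta and Jonsson \cite{KSJ18} proved that for the grammars of Vijay-Shanker and Weir it is \EXPTIME-complete, and that it is \NP-complete if the lexicon has no entries for the empty word ($\varepsilon$-entries). They identify three features used by their \NP-hardness proof: lexical ambiguity, composition without a constant bound on the degree, and rule restrictions. They point out that the proof breaks down if any one of them is dropped. Schiffer, Kuhlmann and Satta \cite{SKS22} later showed that bounding the degree by a constant does make the problem polynomial. To our knowledge, it has remained open whether giving up rule restrictions, or lexical ambiguity, has the same effect.

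We show that neither has, unless $\mathrm{P}=\NP$, and we find the exact complexity. The absence of restrictions can be understood in two ways. A \emph{restriction-free} grammar has a finite list of rules of its own choice, none of them restricted. A \emph{pure} grammar has all rules up to some degree $d$. Table~\ref{tab:results} shows the results for both.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & no $\varepsilon$-entries & with $\varepsilon$-entries\\
\hline
with restrictions & \NP-complete \cite{KSJ18} & \EXPTIME-complete \cite{KSJ18}\\
\hline
restriction-free & \NP-complete & \EXPTIME-complete\\
 & (Theorem~\ref{thm:np-hard}) & (Theorem~\ref{thm:exp-hard})\\
\hline
pure & \NP-complete & \NP-complete\\
 & (Theorems~\ref{thm:upper} and \ref{thm:np-hard}) & (Theorems~\ref{thm:upper} and \ref{thm:np-hard})\\
\hline
\end{tabular}
\caption{Universal recognition for CCG. The upper bounds in the second row follow from those in the first.}
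\label{tab:results}
\end{table}

All our lower bounds use a category as a queue, since composition can change its argument stack at both ends. The difficulty is that, without restrictions, the two ends do not see each other. In the \NP-hardness proofs they are coordinated by the order of the words in the sentence. This is impossible for the empty sentence, so in the \EXPTIME-hardness proof we coordinate them through the length of the category: only a few degrees are available, and what is read at one end determines what can be written at the other. In a pure grammar all smaller degrees are available too. We use this to rearrange derivations until they have short certificates.

The first \NP-hardness proof is short, but it uses lexical ambiguity. We then remove this feature as well (Theorem~\ref{thm:rigid}). If every word has one category, the words on the two sides of a distinguished word behave as two deterministic threads that share a queue, and we show that the interleavings of these threads can simulate Boolean circuits. The lexicon is fixed. So a growing degree of composition suffices by itself to make parsing hard.

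\subsection*{Related Work}

The closest works are \cite{KSJ18,SKS22}, described above. Kuhlmann, Koller and Satta \cite{KKS10,KKS15} studied the generative power of CCG without restrictions and showed that it is smaller than that of TAG. Weir and Joshi \cite{WJ88} showed that composition of unbounded degree takes CCG beyond TAG.

Theorem~\ref{thm:np-hard} is a reduction from the recognition of shuffle squares, which was proved \NP-hard by Buss and Soltys \cite{BS14} and, over two letters, by Bulteau and Vialette \cite{BV20}. The description of shuffle squares by a queue is also from \cite{BS14}. The problem behind Theorem~\ref{thm:rigid} resembles consistency checking for message passing. Shi et al.\ \cite{SMMP26} prove that problem \NP-complete for two threads, with no bound on the number of channels, and for one channel, with no bound on the number of threads. We need two threads and one queue together.

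The rearrangements in our upper bound are related to the normal forms of Eisner \cite{Eis96}. Our certificate keeps a small skeleton of a derivation and replaces its long unary chains by short witnesses. Pshenitsyn \cite{Psh25} uses this scheme for hyperedge replacement grammars, where the chains are handled through permutation groups. Here they are handled through pushdown systems.

\subsection*{Structure of the Paper}

Section~\ref{sec:prelim} defines the grammars, and Section~\ref{sec:queues} explains how derivations simulate a queue. The \NP{} upper bound is in Section~\ref{sec:upper}, and the lower bounds of Table~\ref{tab:results} are in Section~\ref{sec:lower}. Section~\ref{sec:fixed} treats the fixed unambiguous lexicon. Section~\ref{sec:conclusion} lists consequences and limitations.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{KSJ18}, writing categories as words.

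\begin{definition}[Category]
Fix a finite set of \emph{atoms}. A \emph{category} is a word $Ay_1\dots y_k$, where $k\ge0$, $A$ is an atom, and each $y_i$ is a \emph{slot}, that is, an expression $/Y$ or $\bs Y$ with $Y$ a category. We call $A$ the \emph{target}, $k$ the \emph{arity}, and $y_k$ the \emph{top slot}. If $y$ is $/Y$ or $\bs Y$, we write $\bar y$ for $Y$. A category is \emph{first-order} if $\bar y_i$ is an atom for every $i$.
\end{definition}

\begin{definition}[Rule]
An (unrestricted) \emph{rule} consists of a direction, forward or backward, and a \emph{pattern} $\pi\in\{/,\bs\}^k$. Its \emph{degree} is $k$. For every category $X$, every slot $y$, and every word of slots $\beta$ whose slashes spell $\pi$, it allows the step
\[
\begin{array}{lll}
Xy\quad \bar y\beta\ \Rightarrow\ X\beta & \text{if the rule is forward and} & y=/\bar y,\\[2pt]
\bar y\beta\quad Xy\ \Rightarrow\ X\beta & \text{if the rule is backward and} & y=\bs\bar y.
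\end{array}
\]
We call $Xy$ the \emph{primary} and $\bar y\beta$ the \emph{secondary}, and we say that $\beta$ is \emph{passed}. Rules of degree $0$ are \emph{applications}.
\end{definition}

\begin{definition}[Grammar]
A \emph{lexicon} is a finite set of entries $a:=X$, where $X$ is a category and $a$ is a symbol of a finite vocabulary or $\varepsilon$. A \emph{restriction-free grammar} consists of a lexicon, a start atom $S$, and an explicit finite list of rules. A \emph{pure grammar of degree $d$} consists of a lexicon, a start atom $S$, and the number $d$ in unary; its rules are all rules of degree at most $d$.

A \emph{derivation} is a binary tree whose leaves are entries and whose inner nodes are steps allowed by the rules. Its \emph{yield} is the concatenation of the left-hand sides of its leaves. The language $L(G)$ consists of the yields of derivations of $S$.
\end{definition}

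Restriction-free grammars are a special case of the grammars of \cite{KSJ18}. Hence their universal recognition problem is in \EXPTIME, and it is in \NP{} if there are no $\varepsilon$-entries.

We use the following standard result \cite{EHRS00}. Given a pushdown system and a nondeterministic finite automaton (NFA) for a set of its configurations, one can compute in polynomial time an NFA for the set of all configurations reachable from that set.

\section{On Queues in CCG Derivations}\label{sec:queues}

Call all atoms other than $S$ \emph{data atoms}. For a data atom $A$, the slot $\bs A$ is a \emph{left token} and $/A$ is a \emph{right token}. We write the content of a queue of tokens with its front first, and $\rev(z)$ denotes the reversal of a sequence $z$.

\begin{definition}[Program]
A \emph{program} is a pair $(\lambda,\rho)$ of finite sequences of instructions, called the left and the right \emph{thread}. The instruction $\putq(z)$ appends the word of tokens $z$ to the queue in one step. The instruction $\get(A)$ removes the front token, which must be $\bs A$ if the instruction is in the left thread and $/A$ if it is in the right thread. A \emph{successful run} is an interleaving of $\lambda$ and $\rho$ that can be executed completely, starting and ending with the empty queue.
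\end{definition}

We assign a category to each instruction:
\[
\get(A)\mapsto A,\qquad
\putq(z)\mapsto
\begin{cases}
S\,\rev(z)\,/S&\text{in the left thread},\\
S\,\rev(z)\,\bs S&\text{in the right thread}.
\end{cases}
\]
The \emph{sentence} of $(\lambda,\rho)$ consists of the categories of $\rev(\lambda)$, then a \emph{centre} with category $S$, then the categories of $\rho$. So both threads are read outwards from the centre.

\begin{lemma}\label{lem:queue}
If $S$ can be derived from the sentence of a program by any rules, then the program has a successful run. Conversely, a successful run gives a derivation of $S$ that uses an application for each $\get$ and, for each $\putq$, a rule that passes the current content of the queue.
\end{lemma}

\begin{proof}
Represent the queue $q$ by the category $S\,\rev(q)$, whose top slot is the front of $q$. Combining it with the adjacent category of a $\get$ removes the front token. Using it as the secondary for the adjacent category of $\putq(z)$ gives $S\,\rev(z)\,\rev(q)=S\,\rev(qz)$. This proves the second statement.

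For the first, consider a subderivation that does not contain the centre. It lies within one thread. We claim that it is either a single $\get$, or consists of consecutive instructions $\putq(z_1),\dots,\putq(z_k)$ and has the category of $\putq(z_1\dots z_k)$. This follows by induction. A data atom cannot be a primary. It cannot be the secondary of a block of $\putq$'s either, since the top slot of the block asks for the target $S$. When two blocks are combined, the slash of that slot makes the outer block the primary, and the result is as claimed.

Next, a subderivation that contains the centre has a category $S\,\rev(q)$, where $q$ results from executing some interleaving of the instructions it covers. Again we use induction. If such a subderivation is a primary, its top slot is a token. So the secondary is a single $\get$, with the matching atom and on the side given by the slash. If it is a secondary, the primary is an adjacent block of $\putq$'s, and the step executes these in order. At the root, all instructions are covered and $q$ is empty.
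\end{proof}

\begin{example}
Let $\lambda=\putq(\bs A)\,\putq(\bs B)\,\get(A)\,\get(B)$ and let $\rho$ be empty. The sentence is
\[
B\qquad A\qquad S\bs B/S\qquad S\bs A/S\qquad S .
\]
Starting from the centre, we derive $S\bs A$, $S\bs B\bs A$, $S\bs B$ and $S$.
\end{example}

\section{Upper Bounds}\label{sec:upper}

The only upper bound in Table~\ref{tab:results} that does not follow from \cite{KSJ18} is the one for pure grammars.

\begin{theorem}\label{thm:upper}
Universal recognition for pure CCG is in \NP, even if $\varepsilon$-entries are allowed.
\end{theorem}

Fix a pure grammar $G$ of degree $d$ and an input $w$ of length $n$. Let $\Slots$ be the set of slots of lexical categories. Every slot of a derivable category belongs to $\Slots$. Let $\ell$ bound the arities of the lexical categories and of the categories $\bar y$ with $y\in\Slots$. Every secondary has arity at most $d+\ell$. Put
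\[
h=\ell+d\,(n+d+\ell+1)\,|\Slots| .
\]
A derivation may have exponentially many leaves labelled by $\varepsilon$-entries, but its categories can be kept short.

\begin{lemma}\label{lem:arity}
In a derivation of $S$ with yield $w$ and with as few nodes as possible, every category has arity at most $h$.
\end{lemma}

\begin{proof}
Every node lies on a \emph{spine}: a path that starts at a leaf and goes from a primary to its parent as long as possible. The last category of a spine is a secondary or the root, so its arity is at most $d+\ell$. Each step of the spine replaces the top slot by at most $d$ slots.

Arrange the slot occurrences of a spine in a forest. The roots are the slots of the lexical category, and the children of an occurrence are the slots that replace it. Mark an occurrence if it survives in the last category, or if it is replaced in a step whose secondary has a nonempty yield. There are at most $n+d+\ell$ marks.

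Suppose that an occurrence $o$ and a proper descendant $o'$ are the same slot, and that their subtrees contain the same marked occurrences. The steps that belong to a subtree are consecutive, and they do not depend on the slots underneath. So we may delete the steps that belong to the subtree of $o$ but not to that of $o'$, and treat $o$ as $o'$ was treated. This changes neither the yield nor the last category of the spine, which contradicts minimality.

Along a branch of the forest, the set of marks in the current subtree takes at most $n+d+\ell+1$ values. Hence a branch has at most $(n+d+\ell+1)|\Slots|$ occurrences. At any moment, every slot of the current category is a root or a child of an ancestor of the top slot. This gives the bound $h$.
\end{proof}

Let $\Eps$ be the set of categories that have a derivation with empty yield. Such a derivation can be placed on either side of another one. Combining a category with a member of $\Eps$ therefore amounts to one of the following steps, where $|\beta|\le d$:
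\[
\begin{array}{lll}
\text{a \emph{top step}} & Xy\to_T X\beta, & \text{where }\bar y\beta\in\Eps;\\[2pt]
\text{a \emph{bottom step}} & \bar y\beta\to_B X\beta, & \text{where }Xy\in\Eps.
\end{array}
\]

\begin{lemma}\label{lem:reach}
Given $G$ and categories $C,C'$, each of the conditions $C\in\Eps$, $C\to_T^*C'$ and $C\to_B^*C'$ can be decided in polynomial time.
\end{lemma}

\begin{proof}
Call a word of slots \emph{short} if it has length at most $d$ and is a factor, possibly empty, of the slot sequence of an $\varepsilon$-entry. We define a relation $y\vdash\beta$ between slots $y\in\Slots$ and short words $\beta$. A \emph{$\vdash$-step} replaces a top slot $y$ by some $\beta$ with $y\vdash\beta$. A category is \emph{$\vdash$-reachable} if it is obtained from the category of an $\varepsilon$-entry by $\vdash$-steps. Let $\vdash$ be the least relation such that $y\vdash\beta$ holds whenever $\beta$ is short and $\bar y\beta$ is $\vdash$-reachable.

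There are polynomially many candidate pairs, and $\vdash$-steps form a pushdown system. So $\vdash$ can be computed in polynomial time by iteration. By induction on its definition, $\vdash$-steps are top steps and $\vdash$-reachable categories belong to $\Eps$.

We claim that if $\bar y\beta$ is $\vdash$-reachable and $|\beta|\le d$, then $\vdash$-steps rewrite $y$ to $\beta$. Let $p$ be the arity of $\bar y$. In a rewriting that reaches $\bar y\beta$, take the moment after the last step that replaces a slot at a position at most $p$, or the start if there is no such step. The category at this moment is $\bar y\beta'$, where $\beta'$ is a factor of the slot sequence of an $\varepsilon$-entry. The remaining steps rewrite $\beta'$ to $\beta$.
\begin{itemize}
\item If $\beta$ is a prefix of $\beta'$, then $\beta$ is short and $y\vdash\beta$.
\item Otherwise, let $\beta''$ be the prefix of $\beta'$ that ends with the lowest slot of $\beta'$ that is ever replaced. The rewriting passes through $\bar y\beta''$. That slot is eventually turned into a nonempty word, so $|\beta''|\le|\beta|\le d$. Thus $y\vdash\beta''$, and $\beta''$ rewrites to $\beta$.
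\end{itemize}
This proves the claim. By induction on derivations, it implies that every member of $\Eps$ is $\vdash$-reachable. It then implies that every top step is a sequence of $\vdash$-steps. So $\to_T^*$ can be decided in polynomial time, and we can compute an NFA for $\Eps$.

For $\to_B^*$, regard a category as a pushdown store that is accessed at its left end, and keep its length in the control state. A bottom step chooses $y\in\Slots$, pops the letters of $\bar y$, and checks that at most $d$ slots remain. It then pushes a word $X$ with $Xy\in\Eps$, by running the NFA for $\Eps$ backwards. Every category in the sequence is either $C'$ or has arity at most $d+\ell$, so polynomially many control states suffice.
\end{proof}

It remains to limit the alternation between top and bottom steps. A \emph{checkpoint} is a category of the form $\kappa$ or $\kappa y'$, where $y'\in\Slots$ and $\kappa$ is a nonempty prefix of $\bar y$ for some $y\in\Slots$. The number $K$ of checkpoints is at most $|\Slots|(\ell+1)(|\Slots|+1)$.

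\begin{lemma}\label{lem:chain}
Suppose that a sequence of top and bottom steps leads from $C$ to $C'$, and that $C$, $C'$ and the outputs of all its bottom steps have arity at most $h$. Then there are categories $C=C_0,C_1,\dots,C_r=C'$ of arity at most $h+d+\ell+1$, with $r\le5(K+1)$, such that $C_{i-1}\to_T^*C_i$ or $C_{i-1}\to_B^*C_i$ for each $i$.
\end{lemma}

\begin{proof}
A block of consecutive top steps consists of an \emph{erasure} $\kappa\nu\to_T^*\kappa$, possibly followed by an \emph{expansion} $\kappa'y\to_T^*\kappa'\delta$, in which the top slot $y$ is rewritten to a nonempty word $\delta$. To see this, look at the lowest slot that the block replaces. We use two moves.
\begin{enumerate}
\item Let an expansion $\kappa y\to_T^*\kappa\delta$ be followed by a bottom step that replaces the prefix $\bar y_1$. If $\bar y_1$ is a prefix of $\kappa$, we can do the bottom step first and the expansion afterwards. Its degree does not grow, since $\delta$ is nonempty. Otherwise $\kappa$ is a prefix of $\bar y_1$, and $\kappa y$ is a checkpoint.
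\item Let a bottom step $\bar y_1\beta\to_BX\beta$ be followed by an erasure of $j$ slots. If $j\le|\beta|$, we can do the erasure first. Otherwise we can erase $\beta$, which leads to the checkpoint $\bar y_1$, then do a bottom step of degree $0$, and then erase the remaining slots.
\end{enumerate}
The new bottom steps are allowed because $G$ is pure. The moves preserve the number of bottom steps and do not increase the arities of their outputs.

We show that the sequence can be rearranged into segments of the shape $T^*B^*T^*B^*T^*$ that meet at checkpoints. We use induction on the number $k$ of bottom steps; the case $k\le2$ is clear. Let $\tau_i$ be the block of top steps between the $i$-th and the $(i+1)$-st bottom step. For $i=1,\dots,k-1$ in turn, apply move (1) to the expansion in $\tau_i$, if there is one. Then, for $i=k-1,\dots,2$ in turn, apply move (2) to $\tau_i$, which is now an erasure. If a move produces a checkpoint, there is a bottom step on each side of it, so we split the sequence there and apply the induction hypothesis to both parts. If no move does, we end with a single segment of the shape $T^*BT^*B^*T^*$.

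If two junctions are the same checkpoint, delete the segments between them. At most $K+1$ segments remain, each with at most five pieces. The endpoints of the pieces are $C$, $C'$, checkpoints, and inputs or outputs of bottom steps. All of these satisfy the stated bound on the arity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $w=\varepsilon$, test whether $S\in\Eps$. Otherwise, let $w\in L(G)$ and take a derivation as in Lemma~\ref{lem:arity}. Its nodes with nonempty yield form a tree with $n$ leaves and $n-1$ branching nodes. Each of the $2n-1$ maximal non-branching paths of this tree is a sequence of top and bottom steps.

The certificate lists the entries at the leaves, the inputs and the output of each branching step, and the categories given by Lemma~\ref{lem:chain} for each non-branching path. It has polynomial size, and Lemma~\ref{lem:reach} verifies it in polynomial time. Conversely, every valid certificate expands to a derivation of $S$ with yield $w$.
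\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that both lower bounds of \cite{KSJ18} hold without restrictions.

\begin{theorem}\label{thm:np-hard}
Universal recognition is \NP-hard for restriction-free CCG and for pure CCG, even for a fixed first-order lexicon without $\varepsilon$-entries.
\end{theorem}

\begin{theorem}\label{thm:exp-hard}
Universal recognition for restriction-free CCG is \EXPTIME-hard, even for the input $\varepsilon$ and grammars with six rules.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np-hard}]
A word is a \emph{shuffle square} if its positions can be split into two subsequences that spell the same word. Recognising shuffle squares over $\{0,1\}$ is \NP-hard \cite{BV20}. Take the lexicon
\[
\$:=S,\qquad a:=A_a,\qquad a:=S\bs A_a/S\qquad(a\in\{0,1\}).
\]
Given $v\in\{0,1\}^*$, consider the input $\rev(v)\$$. A choice of entries turns it into the sentence of a program whose right thread is empty and whose left thread has $\get(A_a)$ or $\putq(\bs A_a)$ for each letter $a$ of $v$.

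Some such program has a successful run if and only if $v$ is a shuffle square. Indeed, in a successful run the $\putq$'s and the $\get$'s spell the same word. Conversely, given two subsequences that spell the same word, pair their $i$-th positions for each $i$. Use $\putq$ at the earlier position of each pair and $\get$ at the later one. Both positions increase with $i$, so this is a successful run.

By Lemma~\ref{lem:queue}, $\rev(v)\$$ is generated if and only if $v$ is a shuffle square, provided that the rules include backward application and the forward rules with the patterns $\bs^k$ for $0\le k\le|v|$. We may list just these rules, or take the pure grammar of degree $|v|$.
\end{proof}

For Theorem~\ref{thm:exp-hard} we first put exponential time into a convenient form. A \emph{rotating machine} is a finite directed graph of states, with an initial state $q_0$ and a final state $q_f$, whose edges are labelled by pairs $(b,a)\in\{0,1,\#\}\times\{0,1\}$. An edge from $p$ to $q$ with label $(b,a)$ \emph{reads} $b$ and \emph{writes} $a$: it allows the step $(p,bv)\to(q,va)$.

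\begin{lemma}\label{lem:rotating}
For every language $Z\in\EXPTIME$, one can compute from a word $x$, in polynomial time, a number $m\ge1$, words $u_0,u_*\in\{0,1\}^m$ and a rotating machine with the following properties.
\begin{enumerate}
\item Every path from $q_0$ to $q_f$ has at least $3m+3$ edges, and the first $3m+3$ of them read a word in $0^{m+1}\#\{0,1\}^m\#\{0,1\}^m$.
\item Let $D$ be the least subset of $\{0,1\}^m$ that contains $u_0$, and that contains $u$ whenever $u_1,u_2\in D$ and
\[
(q_0,\,0^{m+1}\#u_1\#u_2)\to^*(q_f,\,0^{2m+3}u).
\]
Then $x\in Z$ if and only if $u_*\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{CKS81}, $Z$ is accepted by an alternating Turing machine in polynomial space. We may assume that it has a unique accepting configuration on inputs of each length, and that every other configuration has two successors and is existential or universal. Encode configurations in $m$ bits. Let $u_0$ be the accepting configuration and $u_*$ the initial one for $x$.

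The rotating machine counts its steps modulo $3m+3$, so it works in left-to-right sweeps. The first sweep checks the format required in (1), replaces $\#$ by $0$, and copies the other letters. The machine then guesses the state, the head position and the cells next to the head of a configuration $u$ that agrees with $u_1$ elsewhere. It checks that $u_1$ is a successor of $u$. If $u$ is universal, it also checks that $u_2$ is the other successor, comparing one bit per sweep. Finally it moves $u$ into place, one bit per sweep, and clears the rest. Polynomially many states suffice. Thus $D$ is the set of configurations from which the alternating machine accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp-hard}]
Take the objects given by Lemma~\ref{lem:rotating}. The atoms are $S,P,I,E,F,H$, the states, and the edges of the machine. Put
\[
y=\bs P,\qquad e=\bs E,\qquad f=\bs F,\qquad g=\bs H,\qquad J=10(m+1),
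\]
and define a morphism $c$ by
\[
c(0)=e^4f^6,\qquad c(1)=f^6e^4,\qquad c(\#)=g^{10}.
\]
A configuration $(p,v)$ will be represented by the category $p\,c(v)\,y$, which has arity $3J+1$.

All entries are $\varepsilon$-entries. Their categories are:
\begin{itemize}
\item[(E1)] $P\,e^4\,y$ and $P\,f^6\,y$;
\item[(E2)] $P\,c(\#u_0)\,y$;
\item[(E3)] $I\,c(0^{m+1})\,y$;
\item[(E4)] $q_0/I$;
\item[(E5)] $\tau/(p\,\gamma)$ and $q/(\tau\,\gamma')$ for each edge $\tau$ from $p$ to $q$ with label $(b,a)$, where $c(b)=\gamma\gamma'$, and $|\gamma|=4$ if $a=0$, while $|\gamma|=6$ if $a=1$;
\item[(E6)] $P\,c(\#)\,/(q_f\,c(0^{2m+3}))$;
\item[(E7)] $S/(P\,c(\#u_*)\,y)$.
\end{itemize}
There are six rules, all with patterns of the form $\bs^k$. The backward rules have degrees $5$, $7$ and $J+1$. The forward rules have degrees $0$, $10m+1$ and $3J+1$. This grammar can be computed in polynomial time. We show that it generates $\varepsilon$ if and only if $u_*\in D$.

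\smallskip
\emph{Completeness.} We derive $P\,c(\#u)\,y$ for every $u\in D$, by induction on the definition of $D$. For $u_0$ this is (E2). Let $u$ be obtained from $u_1$ and $u_2$. Start with (E3) and use the backward rule of degree $J+1$ twice, with the secondaries $P\,c(\#u_i)\,y$. Then use (E4). This gives $q_0\,c(0^{m+1}\#u_1\#u_2)\,y$.

An edge $\tau$ with label $(b,a)$ is simulated in four steps. Use (E1) to insert the block $e^4$ or $f^6$ of length $|\gamma|$ before $y$, and remove $\gamma$ with the first entry of (E5). Then insert the block of length $|\gamma'|$, and remove $\gamma'$ with the second entry. Both forward steps have degree $3J+1$, and the two blocks form $c(a)$.

When $q_f\,c(0^{2m+3}u)\,y$ is reached, (E6) and the rule of degree $10m+1$ give $P\,c(\#u)\,y$. For $u=u_*$, (E7) then gives $S$.

\smallskip
\emph{Soundness.} Call (E4)--(E7) \emph{control entries}. Their top slot is a forward slot, and their other slots are backward slots. In every secondary $\bar y_1\beta$ that our rules and lexicon permit, all slots are backward slots. So a control entry is never a secondary.

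By induction, every derivable category other than $S$ and the control entries has the form $Q\,z\,y$, with $Q$ an atom and $z\in\{e,f,g\}^*$. A backward step turns $Q\,z\,y$ into $Q\,zz'\,y$, using a secondary $P\,z'\,y$ with $|z'|\le J$. In a forward step, the primary is a control entry. Unless that entry is (E7), the step passes $y$, so its degree is not $0$.

A \emph{chunk} is one of the words $e^4$, $f^6$ and $c(\#u)$ with $u\in D$. We prove the following by induction on derivations:
\begin{equation}\label{eq:chunks}
\text{if $P\,z\,y$ is derivable and $|z|\le J$, then $z$ is a concatenation of chunks.}
\end{equation}
This is clear for (E1) and (E2), and it follows from the induction hypothesis if the last step is backward. Otherwise, the last step has the primary (E6). Its degree is $10m+1$, because $|z|\le J$.

Trace the secondary of this step towards the leaves, going to the primary at backward steps and to the secondary at forward steps. The trace can only end at (E3). Read from there, it consists of one forward step with (E4), followed by pairs of forward steps with (E5) along a path from $q_0$ to $q_f$. Backward steps may occur anywhere in between. By the induction hypothesis, each of them inserts a concatenation of chunks before $y$.

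The step with (E4) passes at least $J+1>10m+1$ slots, so its degree is $3J+1$. Its result is $q_0\,z_0\,y$, where $|z_0|=3J$ and $z_0$ is $c(0^{m+1})$ followed by chunks.

Now consider a step with (E5), and suppose that the preceding forward step produced a category of arity $3J+1$. Backward steps do not decrease the arity, and the entry removes $k\in\{4,6\}$ slots. So the step passes at least $3J-5>10m+1$ slots, and its degree is $3J+1$. Hence its result again has arity $3J+1$, and exactly $k$ slots were inserted since the preceding forward step. Since $J\ge20$, the only concatenation of chunks of length $4$ is $e^4$, and the only one of length $6$ is $f^6$. Therefore the pair of steps for an edge with label $(b,a)$ removes $c(b)$ at the left end and inserts exactly $c(a)$ before $y$.

By Lemma~\ref{lem:rotating}(1), the first $3m+3$ edges remove all of $z_0$, and
\[
z_0=c(0^{m+1})\,c(\#u_1)\,c(\#u_2)\qquad\text{for some }u_1,u_2\in\{0,1\}^m.
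\]
Every chunk that begins with $g$ has length $J$. So $c(\#u_1)$ and $c(\#u_2)$ are chunks, and $u_1,u_2\in D$. The path is thus a computation of the machine from $(q_0,0^{m+1}\#u_1\#u_2)$, and no $\#$ remains at its end.

The step with (E6) removes $10(2m+3)$ slots and passes $10m+1$. These numbers add up to $3J+1$, so nothing was inserted after the last edge. Hence the computation ends in $(q_f,0^{2m+3}u)$ for some $u\in\{0,1\}^m$, and $z=c(\#u)$. By definition $u\in D$, which proves \eqref{eq:chunks}.

Finally, $S$ can only be derived from (E7) and the secondary $P\,c(\#u_*)\,y$. By \eqref{eq:chunks}, $c(\#u_*)$ is a concatenation of chunks. It begins with $g$ and has length $J$, so it is a single chunk, and $u_*\in D$.
\end{proof}

\section{Complexity of Parsing with a Fixed Unambiguous Lexicon}\label{sec:fixed}

In the proof of Theorem~\ref{thm:np-hard}, all nondeterminism comes from the choice of entries. We now obtain it from the choice of a derivation instead. Recall that the exponential time hypothesis (ETH) \cite{IP01} implies that satisfiability of 3-CNF formulas $\varphi$ with $\nu$ variables cannot be decided in time $2^{o(\nu)}|\varphi|^{O(1)}$.

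\begin{theorem}\label{thm:rigid}
There is a lexicon with three atoms, thirteen words and no $\varepsilon$-entries, in which every word has exactly one category and this category is first-order, such that:
\begin{enumerate}
\item with the rules of all degrees, it generates an \NP-complete language;
\item given $d$ and $w$, it is \NP-complete to decide whether the pure grammar of degree $d$ with this lexicon generates $w$;
\item under ETH, the problem in (2) cannot be solved in time $2^{o(d)}|w|^{O(1)}$.
\end{enumerate}
\end{theorem}

We use the data atoms $A$ and $B$ and the tokens
\[
\tl=\bs A,\qquad \tr=/A,\qquad \tb=\bs B .
\]
Put $\LL=\tl\tl$ and $\RR=\tr\tr$, and write $\get$ for $\get(A)$. The lexicon has one word for the centre and one for each of the following instructions:
\begin{itemize}
\item $\get(A)$ and $\get(B)$;
\item $\putq(z)$ in the left thread, for $z\in\{\LL,\ \RR,\ \LL\RR,\ \tl,\ \tl\tr\tl\tr\}$;
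\item $\putq(z)$ in the right thread, for $z\in\{\LL,\ \RR,\ \LL\RR,\ \RR\LL\RR,\ \tb\}$.
\end{itemize}
The categories are those of Section~\ref{sec:queues}. By Lemma~\ref{lem:queue}, our task is to encode satisfiability by programs made of these instructions.

\subsection{Gadgets}

\begin{definition}[Gadget]
A \emph{gadget} is a program in which each thread is either empty or begins and ends with a $\get$ instruction. A word of tokens $x$ \emph{fits} a gadget if it has as many left tokens as the left thread has $\get$'s, and likewise on the right. In this case, the gadget \emph{can turn $x$ into $x'$} if some interleaving of its threads removes $x$ from the front of the queue and appends $x'$.
\end{definition}

Gadgets are concatenated thread by thread. The next lemma shows that they cannot overlap in a run.

\begin{lemma}\label{lem:isolation}
Suppose that, at some point of a successful run, the remaining program is a concatenation of gadgets, and the queue is $xq$, where $x$ fits the first gadget. Then the run executes this gadget completely before any other instruction. The queue becomes $qx'$, where the gadget can turn $x$ into $x'$.
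\end{lemma}

\begin{proof}
The $\get$'s of the first gadget remove exactly the tokens of $x$. In each thread, the first instruction after this gadget, if there is one, is a $\get$. It must remove a token that lies behind $x$, so it waits until all of $x$ is removed. At that moment the first gadget has finished, since each of its nonempty threads ends with a $\get$.
\end{proof}

Consequently, if the queue is $x_1\dots x_k$ and the next $k$ gadgets are fitted by $x_1,\dots,x_k$ respectively, then they act on these factors independently and leave the queue $x_1'\dots x_k'$. We call such a list of gadgets a \emph{layer}.

For words of tokens $u_1,\dots,u_p$ and $v_1,\dots,v_s$, let $\sigma(u_1,\dots,u_p;v_1,\dots,v_s)$ be the gadget with the threads
\[
\bigl(\get\ \putq(u_1)\ \get\bigr)\cdots\bigl(\get\ \putq(u_p)\ \get\bigr),\qquad
\bigl(\get\ \putq(v_1)\ \get\bigr)\cdots\bigl(\get\ \putq(v_s)\ \get\bigr),
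\]
where $\putq(\varepsilon)$ is omitted. On a fitting word over $\{\LL,\RR\}$, each $\putq$ occurs between the removals of two adjacent tokens. So the result is unique: the $i$-th $\LL$ is replaced by $u_i$, and the $j$-th $\RR$ by $v_j$.

\subsection{Operations on Bits}

We encode the bit $0$ by $\LL\RR$ and the bit $1$ by $\RR\LL$. Each of the following operations takes one or two layers.

\smallskip
\emph{Copying, negation, erasure and duplication.} These are performed by $\sigma(\LL;\RR)$, $\sigma(\RR;\LL)$, $\sigma(\varepsilon;\varepsilon)$ and $\sigma(\LL;\RR\LL\RR)$, respectively. The last one turns $\LL\RR$ into $\LL\RR\LL\RR$ and $\RR\LL$ into $\RR\LL\RR\LL$.

\smallskip
\emph{Guessing.} The gadget $\sigma(\tl\tr\tl\tr;\varepsilon)$ turns either bit into $\tl\tr\tl\tr$. On this word, the two $\putq$'s of $\sigma(\LL;\RR)$ can occur in either order. So the result is an arbitrary bit.

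\smallskip
\emph{Testing.} The gadget $\sigma(\tl;\tb)$ turns $0$ into $\tl\tb$ and $1$ into $\tb\tl$. Follow it by the gadget whose left thread is $\get(B)\,\get(A)$ and whose right thread is empty. Together they remove the bit $1$ and block on the bit $0$.

\smallskip
\emph{Weak disjunction.} Apply the gadget with the left and right threads
\[
\get\ \putq(\LL)\ \get\ \get\ \putq(\RR)\ \get,\qquad\qquad
\get\ \get\ \putq(\LL\RR)\ \get\ \get
\]
to two adjacent bits $a,b$. The instruction $\putq(\LL\RR)$ can always occur between the other two $\putq$'s, which gives $\LL\LL\RR\RR$. It can precede $\putq(\LL)$ exactly when the right thread removes its tokens of $a$ first, that is, when $a=1$. It can follow $\putq(\RR)$ exactly when the left thread removes its tokens of $b$ first, that is, when $b=0$. Both of these orders give $\LL\RR\LL\RR$.

In the next layer, $\sigma(\varepsilon,\LL;\RR,\varepsilon)$ turns $\LL\LL\RR\RR$ into $0$ and $\LL\RR\LL\RR$ into $1$. If we negate $b$ beforehand, we obtain an operation that replaces $a,b$ by an arbitrary bit $o$ with $o\le a\vee b$.

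\smallskip
In each of these layers, the numbers of left and right tokens in the result do not depend on the bits or on the choices made. Hence the next gadget always fits, and Lemma~\ref{lem:isolation} applies. We can perform any of the operations at any place in a list of bits, by using copying gadgets at all other places.

\begin{lemma}\label{lem:swap}
A constant number of these operations suffices to exchange two adjacent bits.
\end{lemma}

\begin{proof}
We first compute $\mathrm{NAND}(a,b)$ exactly. Duplicate both bits to get $a\,a\,b\,b$. Negate the middle two and apply weak disjunction to them. This gives $a\,o\,b$ with an arbitrary $o\le\neg a\vee\neg b$. Duplicate $o$ twice to get $a\,o\,o\,o\,b$. Apply weak disjunction followed by a test to the first two bits, and also to the last two. The tests can be passed exactly when $a\vee o$ and $o\vee b$ hold. So the remaining bit is $\mathrm{NAND}(a,b)$, and this outcome is always possible.

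The rest is the standard planar crossover \cite{McC81}. With $o=\mathrm{NAND}(a,b)$, we obtain exclusive or by
\[
a\,b\ \to\ a\,a\,b\,b\ \to\ a\,o\,b\ \to\ a\,o\,o\,b\ \to\ \mathrm{NAND}(a,o)\ \mathrm{NAND}(o,b)\ \to\ a\oplus b .
\]
With $s=a\oplus b$, we then obtain the exchange by
\[
a\,b\ \to\ a\,a\,b\,b\ \to\ a\,s\,b\ \to\ a\,s\,s\,b\ \to\ (a\oplus s)\,(s\oplus b)=b\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
A derivation of $w$ has $2|w|-1$ nodes, and its categories have arity at most $7|w|$. So the problems in (1) and (2) are in \NP.

Let $\varphi$ be a 3-CNF formula with $\nu$ variables. We build a program whose left thread starts with $\putq(\LL\RR)$ and whose remaining instructions form a sequence of layers. This $\putq$ must be executed first, since the right thread starts with a $\get$. The layers do the following.
\begin{itemize}
\item They duplicate the initial bit until there are $\nu$ bits, and replace each of them by a guessed bit.
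\item For each clause, they duplicate the bits of its three variables and move the copies to the end of the list, using Lemma~\ref{lem:swap}. They negate the copies as the clause requires, apply weak disjunction twice, and test the result.
\item They erase the $\nu$ bits.
\end{itemize}
This program can be computed in polynomial time and uses only instructions from our lexicon. By Lemma~\ref{lem:isolation}, it has a successful run if and only if $\varphi$ is satisfiable. The list never has more than $\nu+O(1)$ bits. During a layer, the queue holds a part of the input of that layer and a part of its output. So its length is bounded by some $d=O(\nu)$.

Let $w$ be the string that spells the sentence of the program. By Lemma~\ref{lem:queue}, if $\varphi$ is satisfiable, then $w$ has a derivation with rules of degree at most $d$. If $\varphi$ is not satisfiable, then $w$ has no derivation with rules of any degree. This proves (1) and (2). Statement (3) follows because $d=O(\nu)$ and $|w|$ is polynomial in $|\varphi|$.
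\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

First, the results separate the three sources of complexity identified in \cite{KSJ18}. A constant bound on the degree makes universal recognition polynomial \cite{SKS22}. By Theorem~\ref{thm:rigid}, giving up rule restrictions and lexical ambiguity, even both at once, does not, unless $\mathrm{P}=\NP$. Under ETH, the exponential dependence on the degree in \cite{SKS22} cannot be avoided even for one lexicon. If the degree is not bounded at all, a single grammar already has an \NP-complete language.

Secondly, the ability to omit rules matters as much for complexity as the ability to restrict them. The grammars of Theorem~\ref{thm:exp-hard} never inspect an argument through a rule, and they control only the direction, the degree and the slashes of a step. Since universal recognition for TAG is in P and $\mathrm{P}\ne\EXPTIME$, we obtain an unconditional consequence.

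\begin{corollary}
No polynomial-time algorithm transforms every restriction-free CCG into a TAG that generates the same language.
\end{corollary}

By Theorem~\ref{thm:upper}, the step from \NP{} to \EXPTIME{} needs both $\varepsilon$-entries and gaps in the rule set, assuming that these classes differ.

Finally, our results concern application and composition only. We have not treated grammars that also have type-raising or substitution. The sentences in Theorem~\ref{thm:rigid} use many different patterns of slashes, so that theorem does not cover explicit lists of rules. We leave open whether universal recognition is \NP-hard for restriction-free grammars that have no $\varepsilon$-entries and only one category per word.

\end{document}
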